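\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{Bases in Hardy Spaces of Dirichlet Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Hardy space $\HH^p$ of Dirichlet series, $1\le p<\infty$, has an unconditional basis only for $p=2$, and that $\HH^1$ has a Schauder basis. This answers questions from the problem list of Saksman and Seip. Both results follow from a universality theorem: every finite-dimensional subspace of $L^p$ embeds almost isometrically into $\HH^p$ as the range of a projection of norm almost $1$.
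\end{abstract}

\section{Introduction}

We investigate bases in the \textit{Hardy spaces of Dirichlet series} $\HH^p$, $1\le p<\infty$. These are the completions of the space of Dirichlet polynomials $f(s)=\sum a_nn^{-s}$ in the norms
$$
\|f\|_p:=\left(\lim_{T\to\infty}\frac1{2T}\int_{-T}^T|f(it)|^p\,dt\right)^{1/p}.
$$
They were introduced in \cite{HLS} for $p=2$ and in \cite{Ba} for general $p$.

Aleman, Olsen and Saksman \cite{AOS} showed that the functions $n^{-s}$, in their natural order, form a Schauder basis of $\HH^p$ for $1<p<\infty$. For $p\ne2$ this basis is conditional, and for $p=1$ it is not a basis, as one sees already on series in powers of $2^{-s}$. This leads to the following questions, which are included in the list of open problems of Saksman and Seip \cite{SS} and, to our knowledge, have remained unanswered.

\begin{quote}
Does $\HH^p$, $1<p<\infty$, $p\ne2$, have an unconditional basis?

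Does $\HH^1$ have a Schauder basis? Does it have an unconditional one?
\end{quote}

For the classical spaces the answers are positive: $H^p(\T)$ is isomorphic to $L^p$ for $1<p<\infty$, and $H^1(\T)$ has an unconditional basis by a theorem of Maurey \cite{M}. On the other hand, $\HH^p$ can be identified with the Hardy space of the infinite-dimensional torus $\T^\infty$, which is not complemented in $L^p(\T^\infty)$ for $p\neq2$, see \cite{Eb}. The latter fact does not decide the existence of bases. Obstructions to unconditionality in translation-invariant spaces were found by Pisier \cite{Pi} and by Kwapie\'n and Pe\l czy\'nski \cite{KP}. They rest on the Gordon--Lewis property, which holds in every subspace of $L^p$ when $p\le2$. Bases in certain translation-invariant subspaces of $L^1(\T)$ were constructed by Lusky \cite{Lu}.

In the present paper we prove that $\HH^1$ has a Schauder basis and that, for $p\ne2$, the space $\HH^p$ has no unconditional basis. In fact it has no local unconditional structure. Recall that a Banach space $X$ has \textit{local unconditional structure} \cite{GL} if there is a constant $K$ such that the inclusion into $X$ of each finite-dimensional subspace factors through a finite-dimensional space with a $1$-unconditional basis, the product of the norms of the two factors being at most $K$. Spaces with an unconditional basis and complemented subspaces of Banach lattices have this property, see \cite[Chapter 17]{DJT}. (All Banach spaces below are complex, and $L^p:=L^p[0,1]$.)

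Our argument shares some tools with the method by which Brudnyi and Kinzebulatov \cite{BK} established the approximation property for algebras of holomorphic semi-almost periodic functions. There, a model space with prescribed spectrum is attached to each of finitely many boundary points $s$, and a model function is made into a global one by means of the peak factor $(z+s)/(2s)$. Vector-valued functions are recognized by their slices, and the finite-rank operators come from Bochner--Fej\'er kernels, which respect any condition on the spectrum. We work with a finite subgroup of the distinguished boundary of a polydisk. Products of the same peak factors then transplant into $\HH^p$ a model with a completely arbitrary spectrum. The new ingredient is a construction showing that such models contain complemented copies of \textit{all} finite-dimensional subspaces of $L^p$. The Bochner--Fej\'er operators convert this into a basis of $\HH^1$.

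Section \ref{prelim} collects the facts on $\HH^p$ that we need. The results are stated in Section \ref{main} and proved in Section \ref{proofs}.

\section{Preliminaries on Hardy spaces of Dirichlet series}
\label{prelim}

For a compact abelian group $G$ and a set $\Lambda$ of its characters, $L^p_\Lambda(G)$ denotes the closed linear span of $\Lambda$ in $L^p(G)$. Let $\Z_+^{(\infty)}$ be the set of finitely supported sequences of non-negative integers, and let $p_1,p_2,\dots$ be the primes. Bohr's substitution $z_j=p_j^{-s}$ identifies $\HH^p$ isometrically with $H^p(\T^\infty):=L^p_{\Z_+^{(\infty)}}(\T^\infty)$, see \cite{Ba}. We use this identification throughout. Each $H^p(\T^m)$ is the range of a contractive projection in $\HH^p$.

\begin{definition}
For Banach spaces $E$ and $X$ we write $E\prec_CX$ if there are operators $U:E\to X$ and $V:X\to E$ with $VU=I$ and $\|U\|\,\|V\|\le C$. We write $E\prec X$ if this holds for every $C>1$.
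\end{definition}

\begin{remark}
\label{pert}
The constants multiply under composition, and they do not change if a norm is multiplied by a positive number. In particular, on a finite group we may use any multiple of the counting measure. If $\|U\|,\|V\|\le1+\varepsilon$ and $\|VU-I\|\le\varepsilon<1$, then, replacing $V$ by $(VU)^{-1}V$, we get $E\prec_CX$ with $C=(1+\varepsilon)^2/(1-\varepsilon)$.
\end{remark}

The next two statements are of a standard nature.

\begin{proposition}
\label{fejer}
There are finite sets $\emptyset=\Lambda_0\subset\Lambda_1\subset\dots$ with union $\Z_+^{(\infty)}$ and Fourier multipliers $T_n$ on $\HH^p$, $n\ge1$, such that $\|T_n\|\le2$, $T_nz^\alpha=z^\alpha$ for $\alpha\in\Lambda_{n-1}$, and $T_nz^\alpha=0$ for $\alpha\notin\Lambda_n$.
\end{proposition}

\begin{proposition}
\label{sum}
$\ell_p(\HH^p)$ is isomorphic to a complemented subspace of $\HH^p$.
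\end{proposition}

We also need the Edgeworth expansion for densities.

\begin{theorem}[{\cite[Theorem 19.2]{BR}}]
\label{edge}
Let $Z_1,Z_2,\dots$ be independent, identically distributed, bounded and centered random vectors in $\mathbb R^d$ with non-singular covariance. Assume that their characteristic function belongs to $L^r(\mathbb R^d)$ for some $r<\infty$. Then for large $L$ the vector $L^{-1/2}(Z_1+\dots+Z_L)$ has a density $\rho_L$, and for every integer $s\ge3$
$$
\sup_x\,(1+|x|^s)\left|\rho_L(x)-\phi(x)\Bigl(1+\sum_{j=1}^{s-2}L^{-j/2}Q_j(x)\Bigr)\right|=o\bigl(L^{-(s-2)/2}\bigr).
$$
Here $\phi$ is the centered Gaussian density with the same covariance, the $Q_j$ are polynomials independent of $L$, and $Q_1=0$ if the third moments vanish.
\end{theorem}

The theorem applies to the uniform distribution on $\T^N\subset\C^N$. Indeed, this distribution is symmetric, and its characteristic function $\prod_kJ_0(|t_k|)$ lies in $L^5$. Let $\mu_L$ be the law of the corresponding normalized sum, and let $\gamma$ be the standard Gaussian measure on $\C^N$. Taking $s=2N+2$ we obtain, for fixed $N$,
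\begin{equation}
\label{rate}
\int_{\C^N}|b|\,d|\mu_L-\gamma|(b)=O(1/L),
\end{equation}
where $|b|$ is the Euclidean norm.

\section{Complemented subspaces and bases: main results}
\label{main}

\noindent\textbf{3.1.} All our results are derived from

\begin{theorem}
\label{univ}
Let $1\le p<\infty$. Then $E\prec\HH^p$ for every finite-dimensional subspace $E$ of $L^p$.
\end{theorem}

The theorem splits into two independent statements. The first one says that, up to complementation, translation-invariant subspaces are as general as arbitrary ones.

\begin{theorem}
\label{inv}
Let $E$ be a subspace of $\C^N$ and let $C>1$. There are a finite abelian group $G$ and a set $\Lambda\subset\widehat G$ such that
$$
(E,\|\cdot\|_{\ell_p^N})\prec_CL^p_\Lambda(G)\quad\text{for all }1\le p\le\infty .
$$
\end{theorem}

\begin{theorem}
\label{transplant}
Let $1\le p<\infty$. Then $L^p_\Lambda(G)\prec\HH^p$ for every finite abelian group $G$ and every $\Lambda\subset\widehat G$.
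\end{theorem}

Theorem \ref{univ} and Proposition \ref{sum} yield

\begin{corollary}
\label{absorb}
For any finite-dimensional subspaces $E_1,E_2,\dots$ of $L^p$, the space $\HH^p$ is isomorphic to $\HH^p\oplus\bigl(\bigoplus_nE_n\bigr)_{\ell_p}$.
\end{corollary}

\noindent\textbf{3.2.} We now answer the questions on unconditional bases.

\begin{theorem}
\label{lust}
Let $1\le p<\infty$, $p\ne2$. Then $\HH^p$ has no local unconditional structure. In particular, it has no unconditional basis and is not isomorphic to a complemented subspace of a Banach lattice.
\end{theorem}

Subspaces of $L^p$ without local unconditional structure are known to exist for every $p\neq2$, see \cite{Pi}, \cite{Ke}, \cite{KT}. For completeness we prove the finite-dimensional statement that we use. The example is of the type introduced by Ketonen \cite{Ke}.

\begin{proposition}
\label{ket}
Let $1\le p<\infty$ and $\delta:=|1/2-1/p|>0$. For each $n$ there is a finite-dimensional subspace $E$ of $L^p$ with the following property: if $E\prec_KZ$, where $Z$ is finite-dimensional and has a $1$-unconditional basis, then $K\ge n^\delta/72$.
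\end{proposition}

\noindent\textbf{3.3.} The remaining question has a positive answer.

\begin{theorem}
\label{basis}
$\HH^1$ has a Schauder basis.
\end{theorem}

\begin{remark}
The basis is obtained through an isomorphism, and the proof gives no convenient formula for its elements.
\end{remark}

\noindent\textbf{3.4.} By Proposition \ref{fejer}, $\HH^p$ has the bounded approximation property. A Banach space is said to have the \textit{uniform approximation property} if there are a constant $\lambda$ and a function $k(n)$ such that, for each $n$-dimensional subspace, some operator of norm at most $\lambda$ and rank at most $k(n)$ is the identity on that subspace. Jones \cite{Jon} proved that $H^1(\T)$ has this property and that its dual has the approximation property. Neither assertion carries over to Dirichlet series.

\begin{theorem}
\label{uap}
\begin{itemize}
\item[(1)] For $1\le p<\infty$, $p\ne2$, the space $\HH^p$ fails the uniform approximation property.
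\item[(2)] The dual of $\HH^1$ fails the approximation property.
\end{itemize}
\end{theorem}

\section{Proofs}
\label{proofs}

\subsection{Proofs of Propositions \ref{fejer} and \ref{sum}}

\begin{proof}[Proof of Proposition \ref{fejer}]
Let $\mathcal K_j$ be the Bochner--Fej\'er kernel on $\T^\infty$ which is the product of the Fej\'er kernels of order $j$ in $z_1,\dots,z_j$. It is a non-negative trigonometric polynomial of mean $1$, and $\widehat{\mathcal K}_j(\alpha)\to1$ for each $\alpha$. Given $\Lambda_{n-1}$, choose $j$ with $\sum_{\alpha\in\Lambda_{n-1}}(1-\widehat{\mathcal K}_j(\alpha))\le1$. Let $T_n$ be the convolution with
$$
\mathcal K_j+\sum_{\alpha\in\Lambda_{n-1}}\bigl(1-\widehat{\mathcal K}_j(\alpha)\bigr)z^\alpha .
$$
This kernel has $L^1$-norm at most $2$. Let $\Lambda_n$ consist of the points of its spectrum that lie in $\Z_+^{(\infty)}$, together with the $n$-th point of a fixed enumeration of $\Z_+^{(\infty)}$.
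\end{proof}

\begin{proof}[Proof of Proposition \ref{sum}]
Separating the first variable, we regard $\HH^p$ as a subspace of $L^p(\T;\HH^p)$. Choose disjoint arcs $I_1,I_2,\dots\subset\T$ and outer functions $\varphi_j$, with modulus constant on $I_j$ and on its complement, such that $\|\varphi_j1_{I_j}\|_p=1$ and $\|\varphi_j1_{\T\setminus I_j}\|_p\le2^{-j-1}$. For $x=(x_j)\in\ell_p(\HH^p)$ and $F\in L^p(\T;\HH^p)$ put
$$
Ux:=\sum_j\varphi_jx_j,\qquad U_0x:=\sum_j1_{I_j}\varphi_jx_j,\qquad VF:=\left(\int_{I_j}F\,\overline{\varphi_j}\,|\varphi_j|^{p-2}\right)_{j\ge1}.
$$
Then $U_0$ is an isometry and $\|U-U_0\|\le1/2$. By H\"older's inequality, $V$ is a contraction into $\ell_p(\HH^p)$, and $VU_0=I$. Hence $VU$ is invertible. Since $U$ takes values in $\HH^p$, the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{inv}}

Let $E^\perp$ be the orthogonal complement of $E$ in $\C^N$, and let $R$ be the unitary involution equal to $I$ on $E$ and to $-I$ on $E^\perp$. We will construct a function $\Psi:G\to\C^N$ whose coordinates behave like disjointly supported unimodular functions, and whose orthogonal projections onto $E$ and $E^\perp$ have disjoint spectra. It will be assembled from functions on a prime field.

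For a prime $q$ put $\F:=\Z/q\Z$ and $\omega:=e^{2\pi i/q}$. For $\psi:\F\to\C^N$ we write $\psi^k$ for its $k$-th coordinate and define $\widehat\psi$ by $\psi(x)=\sum_{\xi\in\F}\widehat\psi(\xi)\omega^{\xi x}$.

\begin{lemma}
\label{pieces}
For every $\varepsilon>0$ there are a prime $q$, a number $w>0$, a finite family of functions $\psi_v:\F\to\C^N$, $v\in S$, and involutions $\sigma_\xi:S\to S$, $\xi\in\F$, without fixed points, such that for all $v$, $\xi$, $x$ and $k$
\begin{itemize}
\item[(a)] $\widehat\psi_{\sigma_\xi v}(\xi)=R\,\widehat\psi_v(\xi)$;
\item[(b)] $\|\psi_v(x)\|_{\ell_1^N}\le1+\varepsilon$;
\item[(c)] $w\sum_{v,x}|\psi^k_v(x)|\le1+\varepsilon$\quad and\quad $w\sum_{v,x}|\psi^k_v(x)|^2\ge1-\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
We first construct a measure on the space of all functions $\F\to\C^N$, and then make it discrete.

Let $q$ be a large prime and $L:=\lfloor q/N\rfloor$, so that $NL\le q\le2NL$. Choose disjoint sets $A_1,\dots,A_N\subset\F$ with $L$ elements each. Let $\theta(x)$, $x\in\F$, be independent and uniformly distributed on $\T$, and let $\lambda_0$ be the law of the random function with coordinates $\psi^k=\theta1_{A_k}$. Under $\lambda_0$, for each $\xi$ the vector $qL^{-1/2}\widehat\psi(\xi)$ has the law $\mu_L$ of Section \ref{prelim}.

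This law is only approximately invariant under $R$. To correct it, put $\nu:=(R_*\mu_L-\mu_L)^+$. The measure $\mu_L+\nu=\max(\mu_L,R_*\mu_L)$ is $R$-invariant. Since $R_*\gamma=\gamma$, estimate \eqref{rate} gives
\begin{equation}
\label{nu}
\int|b|\,d\nu(b)=O(1/L).
\end{equation}
Moreover, $\mu_L$, and hence $\nu$, is concentrated on the ball $|b|\le\sqrt{NL}$. For $\xi\in\F$ let $\nu_\xi$ be the image of $\nu$ under the map sending $b$ to the function $x\mapsto q^{-1}L^{1/2}\omega^{\xi x}b$. We set
$$
\lambda:=\lambda_0+\sum_{\xi\in\F}\nu_\xi .
$$
This finite measure has three properties.

First, under $\lambda$ the vector $qL^{-1/2}\widehat\psi(\xi)$ has distribution $\mu_L+\nu+(q-1)\nu(\C^N)\delta_0$. Thus the distribution of each $\widehat\psi(\xi)$ is $R$-invariant.

Second, $\|\psi(x)\|_{\ell_1^N}\le1$ for all $x$ and $\lambda$-almost all $\psi$. This is clear for $\lambda_0$. For $\nu_\xi$ it follows from $q^{-1}L^{1/2}\sqrt N\,|b|\le NL/q\le1$.

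Third, by \eqref{nu},
$$
\frac1L\int\sum_x|\psi^k(x)|\,d\lambda=1+\frac q{\sqrt L}\int|b_k|\,d\nu=1+O(L^{-1/2}),\qquad
\frac1L\int\sum_x|\psi^k(x)|^2\,d\lambda\ge1 .
$$
We fix $q$ so large that the first of these quantities is less than $1+\varepsilon/2$.

Take an orthonormal basis of eigenvectors of $R$. For $\eta>0$ let $\kappa:\C^N\to\C^N$ round the real and imaginary parts of all coordinates in this basis toward zero, to multiples of $\eta$. Then $\kappa R=R\kappa$. Apply $\kappa$ to all Fourier coefficients of $\psi$. As $\eta\to0$, the resulting change in $\psi$ tends to zero uniformly. The image of $\lambda$ is a measure $\lambda'$ with finite support, and
\begin{equation}
\label{balance}
\lambda'\{\psi:\widehat\psi(\xi)=b\}=\lambda'\{\psi:\widehat\psi(\xi)=Rb\}\quad\text{for all }\xi\in\F,\ b\in\C^N .
\end{equation}
These are homogeneous linear equations with integer coefficients for the masses of the atoms. After an arbitrarily small change of the masses we may therefore assume that they are positive and rational, and that \eqref{balance} still holds.

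Write the masses as $n_\psi/D$, with $D$ a positive integer and all $n_\psi$ even. Let $(\psi_v)_{v\in S}$ list each atom $\psi$ exactly $n_\psi$ times, and put $w:=1/(DL)$. If both perturbations are small enough, then (b) and (c) hold. For fixed $\xi$, the sets $\{v:\widehat\psi_v(\xi)=b\}$ and $\{v:\widehat\psi_v(\xi)=Rb\}$ have the same even cardinality, and they are either disjoint or equal. Matching their elements in pairs gives $\sigma_\xi$ satisfying (a).
\end{proof}

Next, we realize the matchings $\sigma_\xi$ as intersections of lines in a vector space. (Imposing a local condition along each block of an incidence structure is an idea familiar from Tanner's codes \cite{Ta}.)

\begin{lemma}
\label{lines}
Let $\sigma_\xi$, $\xi\in\F$, be involutions of a finite set $S$ without fixed points. There are a finite set $Y$, a surjection $\pi:Y\to S$ with fibres of equal cardinality, a finite set $\mathcal P$, and affine maps
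$$
\ell_y:\F\to\F^{\mathcal P},\qquad \ell_y(\xi)=s_y+\xi t_y,\quad t_y\ne0,\quad y\in Y,
$$
with the following property. For each $(y,\xi)$ there is exactly one other pair $(y',\xi')$ with $\ell_{y'}(\xi')=\ell_y(\xi)$. For this pair $\xi'=\xi$ and $\pi(y')=\sigma_\xi\pi(y)$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of all pairs $r(v,\xi):=(\xi,\{v,\sigma_\xi v\})$, $v\in S$, $\xi\in\F$. Put
$$
Y:=\Bigl\{(v,c)\in S\times(\F\setminus\{0\})^{\mathcal P}:\ \prod_{r\in\mathcal P}c_r=1\Bigr\},\qquad\pi(v,c):=v,
$$
and define the coordinates of $\ell_{(v,c)}(\xi)$ by
$$
\ell_{(v,c)}(\xi)_r:=
\begin{cases}
c_r(\xi-\zeta)&\text{if }r=r(v,\zeta)\text{ for some }\zeta\in\F,\\
c_r&\text{otherwise.}
\end{cases}
$$
Here $\zeta$ is determined by $r$, so this is a well-defined non-constant affine map.

The vector $\ell_{(v,c)}(\xi)$ has exactly one zero coordinate, namely the one with index $r(v,\xi)$. Hence the equation $\ell_{(v',c')}(\xi')=\ell_{(v,c)}(\xi)$ forces $\xi'=\xi$ and $v'\in\{v,\sigma_\xi v\}$. For each of these two values of $v'$, the equation holds automatically in the coordinate $r(v,\xi)$, and it determines $c'_r\ne0$ uniquely for all other $r$. The remaining entry of $c'$ is determined by $\prod_rc'_r=1$. So there are exactly two solutions, one for each $v'$.
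\end{proof}

We can now prove the theorem. Fix a small $\varepsilon\in(0,1)$ and apply Lemmas \ref{pieces} and \ref{lines}. Regard $Y$ as a subset of a group $H=(\Z/2\Z)^d$, and put $G:=H\times\F^{\mathcal P}$. Define $\Psi:G\to\C^N$ by $\Psi(y,x):=0$ for $y\notin Y$ and
$$
\Psi(y,x):=\omega^{s_y\cdot x}\,\psi_{\pi(y)}(t_y\cdot x)=\sum_{\xi\in\F}\widehat\psi_{\pi(y)}(\xi)\,\omega^{\ell_y(\xi)\cdot x},\qquad y\in Y .
$$
The map $x\mapsto t_y\cdot x$ takes all values in $\F$ equally often, and the fibres of $\pi$ have equal size. So (b) and (c) show that, for a suitable multiple of the counting measure on $G$,
\begin{equation}
\label{schur}
\sum_k|\Psi^k|\le1+\varepsilon\ \text{ on }G,\qquad\int_G|\Psi^k|\le1+\varepsilon,\qquad\int_G|\Psi^k|^2\ge1-\varepsilon .
\end{equation}

Let $\Psi_+$ and $\Psi_-$ be the orthogonal projections of $\Psi$ onto $E$ and $E^\perp$. We claim that their spectra are disjoint. Fix $\beta\in\F^{\mathcal P}$. The coefficient of $\omega^{\beta\cdot x}$ in $\Psi$ is a function on $H$, which vanishes unless $\beta=\ell_y(\xi)$ for some $(y,\xi)$. In that case let $y'$ be as in Lemma \ref{lines}, and write $b:=\widehat\psi_{\pi(y)}(\xi)=b_++b_-$ with $b_+\in E$, $b_-\in E^\perp$. By (a), the coefficient equals
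$$
1_{\{y\}}\,b+1_{\{y'\}}\,Rb=(1_{\{y\}}+1_{\{y'\}})\,b_++(1_{\{y\}}-1_{\{y'\}})\,b_- .
$$
The spectrum of $1_{\{y\}}+1_{\{y'\}}$ consists of the characters $\chi$ of $H$ with $\chi(y)=\chi(y')$. The spectrum of $1_{\{y\}}-1_{\{y'\}}$ consists of those with $\chi(y)=-\chi(y')$. This proves the claim.

Let $\Lambda$ be the spectrum of $\overline{\Psi_+}$. Define $U:\ell_p^N\to L^p(G)$ and $V:L^p(G)\to\ell_p^N$ by
$$
Ue:=\langle e,\Psi\rangle=\sum_ke_k\overline{\Psi^k},\qquad VF:=\int_GF\,\Psi .
$$
If $e\in E$, then $Ue=\langle e,\Psi_+\rangle\in L^p_\Lambda(G)$. If $F\in L^p_\Lambda(G)$, then $\int F\Psi_-=0$ by the claim, so $VF=\int F\Psi_+\in E$.

The first two estimates in \eqref{schur} give $\|U\|,\|V\|\le1+\varepsilon$ for $p=1$ and $p=\infty$, and hence for all $p$ by interpolation. The operator $VU$ has the Hermitian matrix $M_{kl}=\int\Psi^k\overline{\Psi^l}$. By \eqref{schur}, $\sum_l|M_{kl}|\le(1+\varepsilon)^2$ and $M_{kk}\ge1-\varepsilon$. Therefore
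$$
\sum_l|M_{kl}-\delta_{kl}|\le(1+\varepsilon)^2-1+2\varepsilon\le5\varepsilon ,
$$
and so $\|VU-I\|\le5\varepsilon$ on $\ell_p^N$. It remains to restrict $U$ to $E$ and $V$ to $L^p_\Lambda(G)$, and to apply Remark \ref{pert}.\qed

\subsection{Proofs of Theorems \ref{transplant}, \ref{univ} and Corollary \ref{absorb}}

We begin with spectra contained in a cube. The device of assigning one variable to each face of a polytope was used in \cite{KQSS} in the study of the Riesz projection.

\begin{lemma}
\label{cube}
For every $\Gamma\subset\{0,1\}^n\subset\Z^n$ we have $L^p_\Gamma(\T^n)\prec_1\HH^p$.
\end{lemma}

\begin{proof}
For $\beta\in\{0,1\}^n\setminus\Gamma$ consider the affine function
$$
h_\beta(\alpha):=\sum_{i=1}^n(1-2\beta_i)(\alpha_i-\beta_i)-1,\qquad\alpha\in\Z^n .
$$
On $\{0,1\}^n$ it equals the Hamming distance to $\beta$ minus $1$, so it is negative there only at $\beta$. Let $\Phi:\Z^n\to\Z^m$ have as its coordinates all the functions $\alpha_i$, $1-\alpha_i$ and $h_\beta(\alpha)$. Then $\Phi(\alpha)\in\Z_+^m$ if and only if $\alpha\in\Gamma$. Also, $\Phi(\alpha)=\Phi(0)+A\alpha$ with an injective homomorphism $A$.

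The dual homomorphism $A^*:\T^m\to\T^n$ is surjective, and so it preserves Haar measure. Thus $f\mapsto z^{\Phi(0)}f(A^*z)$ maps $L^p_\Gamma(\T^n)$ isometrically onto the space of functions in $H^p(\T^m)$ with spectrum in the coset $\Phi(\Z^n)$. The Fourier projection onto this coset is the convolution with $z^{\Phi(0)}$ times the Haar measure of $\ker A^*$. It is contractive and preserves $H^p(\T^m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transplant}]
We use the counting measure on $G$. Let $\chi_1,\dots,\chi_n$ be a list in which every character of $G$ occurs $m$ times, and embed $G$ into $\T^n$ by $\iota(g):=(\chi_1(g),\dots,\chi_n(g))$. Put
$$
\Gamma:=\Bigl\{\alpha\in\{0,1\}^n:\ \prod_i\chi_i^{\alpha_i}\in\Lambda\Bigr\}.
$$
If $F\in L^p_\Gamma(\T^n)$, then each slice $g\mapsto F(\iota(g)z)$, $z\in\T^n$, has spectrum in $\Lambda$. Consider the peak functions
$$
P(z):=c\prod_{i=1}^n\frac{z_i+1}2,\qquad P_g(z):=P(\iota(g)^{-1}z),
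$$
where $c>0$ is such that $\|P\|_p=1$.

Under the probability measure $|P|^pdz$ the coordinates $z_i$ are independent and identically distributed. Their mean $\tau$ is positive and depends only on $p$. For $\chi\in\widehat G$ let $\mathrm{av}_\chi(z)$ be the average of the $m$ coordinates $z_i$ with $\chi_i=\chi$, and put
$$
\Omega:=\{z\in\T^n:\ |\mathrm{av}_\chi(z)-\tau|<\tau/2\ \text{ for all }\chi\in\widehat G\},\qquad\Omega_g:=\iota(g)\Omega .
$$
By the law of large numbers, $\int_\Omega|P|^p\to1$ as $m\to\infty$. The sets $\Omega_g$ are pairwise disjoint. Indeed, $\mathrm{av}_\chi(\iota(g)z)=\chi(g)\,\mathrm{av}_\chi(z)$, and for each $g\ne0$ some character satisfies $|\chi(g)-1|\ge1$.

For $f\in L^p(G)$ and $F\in L^p(\T^n)$ define
$$
Uf:=\sum_gf(g)P_g,\qquad U_0f:=\sum_gf(g)1_{\Omega_g}P_g,\qquad (VF)(g):=\int_\Omega F(\iota(g)z)\,\overline{P(z)}\,|P(z)|^{p-2}\,dz .
$$
By disjointness and H\"older's inequality, $\|U_0\|\le1$ and $\|V\|\le1$. Further, $VU_0=\bigl(\int_\Omega|P|^p\bigr)I$, and $\|U-U_0\|\to0$ as $m\to\infty$, because $G$ is fixed.

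The spectrum of $Uf$ lies in $\{0,1\}^n$, and the coefficient of $z^\alpha$ is a multiple of $\sum_gf(g)\overline{\prod_i\chi_i^{\alpha_i}(g)}$. Hence $U$ maps $L^p_\Lambda(G)$ into $L^p_\Gamma(\T^n)$. By the observation on slices, $V$ maps $L^p_\Gamma(\T^n)$ into $L^p_\Lambda(G)$. Remark \ref{pert} and Lemma \ref{cube} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
Approximating a basis of $E$ by simple functions, we see that for each $C>1$ the space $E$ is $C$-isomorphic to a subspace of some $\ell_p^N$. Now apply Theorems \ref{inv} and \ref{transplant}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{absorb}]
Let $Y:=(\bigoplus_nE_n)_{\ell_p}$. The space $\ell_p(Y)$ is again an $\ell_p$-sum of finite-dimensional subspaces of $L^p$. By Theorem \ref{univ} it is isomorphic to a complemented subspace of $\ell_p(\HH^p)$. By Proposition \ref{sum}, then, $\HH^p\cong X\oplus\ell_p(Y)$ for some Banach space $X$. Since $\ell_p(Y)\cong\ell_p(Y)\oplus Y$, we get $\HH^p\cong\HH^p\oplus Y$.
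\end{proof}

\subsection{Proofs of Proposition \ref{ket} and Theorem \ref{lust}}

\begin{proof}[Proof of Proposition \ref{ket}]
Let $J:=\{1,\dots,n\}^3$. The index $i\in\{1,2,3\}$ is taken modulo $3$. If $p<2$, let $\mathcal B_i$ be the partition of $J$ into the planes orthogonal to the $i$-th axis. If $p>2$, let it be the partition into the lines parallel to this axis. Let $E$ be the space of triples $a=(a^1,a^2,a^3)\in(\C^J)^3$ with $a^1+a^2+a^3=0$, with the norm
$$
\|a\|^p:=\sum_{i=1}^3\sum_{B\in\mathcal B_i}\Bigl(\sum_{j\in B}|a^i_j|^2\Bigr)^{p/2}.
$$
Since Hilbert space embeds isometrically in $L^p$, so does $E$.

For $j\in J$ let $v_{i,j}\in E$ be the triple with $a^i=0$, $a^{i+1}=1_{\{j\}}$ and $a^{i+2}=-1_{\{j\}}$. Let $\phi_{i,j}\in E^*$ be the functional $a\mapsto a^i_j$. Then
\begin{equation}
\label{three}
\sum_iv_{i,j}=0,\qquad\sum_i\phi_{i,j}=0,\qquad\phi_{2,j}(v_{1,j})=1 .
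\end{equation}
Let $\ell\subset J$ be a line parallel to the $i$-th axis. For signs $\epsilon_j,\epsilon_j'$ put $v:=\sum_{j\in\ell}\epsilon_jv_{i,j}$ and $\phi:=\sum_{j\in\ell}\epsilon'_j\phi_{i,j}$.

If $p<2$, then $\ell$ lies in a single block of each of $\mathcal B_{i+1}$, $\mathcal B_{i+2}$, and meets each block of $\mathcal B_i$ once. So $\|v\|\le2n^{1/2}$ and $\|\phi\|\le n^{1-1/p}$. If $p>2$, then $\ell$ meets each block of $\mathcal B_{i+1}$, $\mathcal B_{i+2}$ at most once, and is itself a block of $\mathcal B_i$. So $\|v\|\le2n^{1/p}$ and $\|\phi\|\le n^{1/2}$. In both cases $\|v\|\,\|\phi\|\le2n^{1-\delta}$.

Suppose that $E\prec_KZ$, and let $(z_k,z_k^*)$ be the $1$-unconditional basis of $Z$ with its coordinate functionals. Put $y_k:=Vz_k$ and $y_k^*:=U^*z_k^*$. Then $\sum_ky_k^*(\cdot)y_k$ is the identity of $E$, and
$$
\sum_k|y_k^*(v)|\,|\phi(y_k)|\le K\|v\|\,\|\phi\|\le2Kn^{1-\delta}.
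$$
Average this over independent signs $\epsilon_j,\epsilon_j'$. Khinchin's inequality $\mathbb E|\sum\epsilon_j\alpha_j|\ge3^{-1/2}\|\alpha\|_2$, followed by the Cauchy--Schwarz inequality, gives
$$
\sum_k\sum_{j\in\ell}|y_k^*(v_{i,j})|\,|\phi_{i,j}(y_k)|\le6Kn^{1-\delta}.
$$
Summing over the $n^2$ lines in each of the three directions, we obtain
\begin{equation}
\label{upper}
\sum_{j\in J}\sum_k\sum_{i=1}^3|y_k^*(v_{i,j})|\,|\phi_{i,j}(y_k)|\le18Kn^{3-\delta}.
\end{equation}

If three numbers add up to zero, then at least two of them have modulus at least half of the largest modulus. Hence $\sum_i\alpha_i=\sum_i\beta_i=0$ implies $\sum_i|\alpha_i||\beta_i|\ge\frac14|\alpha_1||\beta_2|$. By \eqref{three}, the contribution of each $j$ to \eqref{upper} is therefore at least
$$
\frac14\sum_k|y_k^*(v_{1,j})|\,|\phi_{2,j}(y_k)|\ge\frac14|\phi_{2,j}(v_{1,j})|=\frac14 .
$$
Thus $n^3/4\le18Kn^{3-\delta}$, as required.
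\end{proof}

\begin{proof}[Proof of Theorem \ref{lust}]
Suppose that $\HH^p$ has local unconditional structure with constant $K$. Let $E$ be the space from Proposition \ref{ket}. By Theorem \ref{univ}, $E\prec_2\HH^p$. Factoring the inclusion of $U(E)$ into $\HH^p$, we get $E\prec_{2K}Z$ for a finite-dimensional $Z$ with a $1$-unconditional basis. So $2K\ge n^\delta/72$ for every $n$, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{basis}}

We pass from approximating operators to a finite-dimensional decomposition, and from there to a basis, by adding auxiliary finite-dimensional summands. This plan goes back to Johnson, Rosenthal and Zippin \cite{JRZ} and to Pe\l czy\'nski \cite{Pe}, see also \cite{Lu}. What matters here is that all the summands can be taken inside $L^1$, so that Corollary \ref{absorb} removes them.

\begin{lemma}
\label{complete}
For every finite-dimensional subspace $W$ of $L^1$ there is a finite-dimensional subspace $Z$ of $L^1$ such that $W\prec_2Z$ and $Z$ has a basis with constant at most $2$.
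\end{lemma}

\begin{proof}
Let $d:=\dim W$, let $(b_i,b_i^*)$ be an Auerbach basis of $W$, and put $m:=d^2$. Let $Z$ be $W^m$ with the norm
$$
\|(w_1,\dots,w_m)\|:=\sum_{s=1}^m\|w_s\|+\sqrt d\,\Bigl(\sum_{s,i}|b_i^*(w_s)|^2\Bigr)^{1/2}.
$$
This space embeds isometrically in $L^1$. The map $w\mapsto(w/m,\dots,w/m)$ has norm at most $1+d/\sqrt m=2$, and $(w_s)\mapsto\sum_sw_s$ is a contractive left inverse for it.

Take the vectors $b_i$ placed in the slot $s$, ordered first by $s$ and then by $i$. A partial sum projection does not increase the second term of the norm. It keeps some slots, erases others, and truncates at most one. The truncated slot has norm at most $\sum_i|b_i^*(w_s)|$, which does not exceed the second term of the original norm. So the projection has norm at most $2$.
\end{proof}

Let $T_n$ and $\Lambda_n$ be as in Proposition \ref{fejer}. Put $F_n:=L^1_{\Lambda_n\setminus\Lambda_{n-1}}(\T^\infty)$ and
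$$
Y:=\HH^1\oplus_1\Bigl(\bigoplus_nF_n\Bigr)_{\ell_1}.
$$
This space embeds isometrically in $L^1$. For $u=(x;y_1,y_2,\dots)\in Y$ define
$$
e_n(u):=T_nx+y_n,\qquad P_nu:=\bigl(e_n(u);\,y_1,\dots,y_{n-1},\,(I-T_n)e_n(u),\,0,0,\dots\bigr).
$$
The spectrum of $e_n(u)$ lies in $\Lambda_n$, and so $(I-T_n)e_n(u)\in F_n$. Thus the $P_n$ are uniformly bounded finite-rank operators on $Y$.

We have $e_n(P_nu)=T_ne_n(u)+(I-T_n)e_n(u)=e_n(u)$, whence $P_n^2=P_n$. Let $m<n$. Since $T_ne_m(u)=e_m(u)$, we get $P_nP_m=P_m$. Since $T_mT_n=T_m$ and $T_my_n=0$, we get
$$
e_m(P_nu)=T_m(T_nx+y_n)+y_m=e_m(u),
$$
whence $P_mP_n=P_m$. Finally, if $x$ is a polynomial and only finitely many $y_k$ are non-zero, then $P_nu=u$ for large $n$. Consequently, with $P_0:=0$, the spaces $W_n:=(P_n-P_{n-1})Y$ form a finite-dimensional decomposition of $Y$.

Apply Lemma \ref{complete} to each non-zero $W_n$, and let $W_n'\subset Z_n$ be the kernel of the corresponding operator $Z_n\to W_n$. (If $W_n=0$, put $W_n'=0$.) The spaces $W_n\oplus_1W_n'$ are uniformly isomorphic to the $Z_n$, so they have bases with uniformly bounded constants. They form a finite-dimensional decomposition of
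$$
Y\oplus_1\Bigl(\bigoplus_nW_n'\Bigr)_{\ell_1}=\HH^1\oplus_1\Bigl(\bigoplus_n(F_n\oplus_1W_n')\Bigr)_{\ell_1}.
$$
Listing their bases one after another gives a Schauder basis of this space. Each $F_n\oplus_1W_n'$ is isometric to a finite-dimensional subspace of $L^1$. By Corollary \ref{absorb}, the space is isomorphic to $\HH^1$.\qed

\subsection{Proof of Theorem \ref{uap}}

For $1\le p<\infty$, $p\ne2$, the space $\ell_p$ has a closed subspace $Y$ without the approximation property. This is due to Davie for $p>2$ and to Szankowski for $p<2$, see \cite[Vol.~I, Theorem 2.d.6, and Vol.~II, Theorem 1.g.4]{LT}.

(1) Suppose that $\HH^p$ has the uniform approximation property with data $\lambda$ and $k(n)$. Fix a subspace $F\subset Y$ of finite dimension $n$. For each finite-dimensional $E$ with $F\subset E\subset Y$ we have $E\prec_2\HH^p$. Hence there is an operator $T_E:E\to E$ of norm at most $2\lambda$ and rank at most $k(n)$ which is the identity on $F$.

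Take the pointwise weak$^*$ limit of the $T_E$ along an ultrafilter refining the order by inclusion. It is an operator $Y\to Y^{**}$ with the same three properties. The rank bound survives because it is expressed by the vanishing of determinants. The principle of local reflexivity now gives a finite-rank operator on $Y$ of norm at most $4\lambda$ which is the identity on $F$. So $Y$ has the bounded approximation property, a contradiction.

(2) We use an argument of Johnson \cite{Joh}. Let $p=1$, and let $E_1\subset E_2\subset\dots$ be finite-dimensional subspaces of $Y$ with dense union. The restriction map $Y^*\to(\bigoplus_nE_n^*)_{\ell_\infty}$ has a contractive left inverse, given by the pointwise limit on $\bigcup_nE_n$ along a free ultrafilter. By Corollary \ref{absorb}, $Y^*$ is therefore isomorphic to a complemented subspace of $(\HH^1)^*$. The approximation property passes to complemented subspaces, and from $Y^*$ to $Y$. Hence $(\HH^1)^*$ does not have it.\qed

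\end{document}
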